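\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Bergman}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem*{Question}{Question}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Failure of Bergman stability]{Failure of Bergman stability on towers of coverings of pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

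\begin{document}

\begin{abstract}
We construct a pseudoconvex domain in $\CC^2$ with fundamental group $\ZZ$ whose universal covering has a Bergman metric, although none of its finite coverings carries a non-zero $L^2$ holomorphic $2$-form. Thus Kazhdan's theorem on limits of Bergman kernels fails for Stein manifolds, and hence for complete K\"ahler manifolds, in the lowest possible dimension. On a similar domain the limit depends on the tower, and we compute it for every tower. For a compact K\"ahler base we show, in contrast, that very ampleness of the canonical bundle descends from the top manifold, as asked by Yoo and Yum.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a complex manifold $X$ and a {\it tower of coverings} $\{X_j\}$ of $X$, that is, the finite Galois coverings given by a decreasing sequence of normal subgroups of $\pi_1(X)$. The intersection of these subgroups defines the {\it top manifold} $\tX$. One calls the tower {\it Bergman stable} when the Bergman kernels $\Bergman_{X_j}$, lifted to $\tX$, tend to $\Bergman_{\tX}$ uniformly on compact sets. The subject goes back to Kazhdan \cite{Kazhdan}. Yau \cite[p.~139]{Yau} attributed to him the statement that the Bergman metrics converge for a tower over any complex manifold; see the introduction of \cite{ChenFu} for the history.

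Many cases of this statement are known. Rhodes \cite{Rhodes} and McMullen \cite{McMullen} treated compact Riemann surfaces with the disc on top, and Baik, Shrokieh and Wu \cite{BSW} allowed any infinite top manifold. Yoo and Yum \cite{YooYum} settled the case of an arbitrary compact K\"ahler base by means of L\"uck's approximation theorem \cite{Luck}. For a non-compact base, Chen and Fu \cite{ChenFu} proved stability on all Riemann surfaces when $\tX$ is simply connected. They also proved it on complete K\"ahler manifolds with suitable potentials, a class that includes the hyperconvex manifolds (see also \cite{Wang}). Ohsawa's unstable sequence \cite{Ohsawa} is not a tower of unramified Galois coverings.

These results leave open whether a complete K\"ahler metric, or Steinness, is enough. We show that it is not, even for a domain in $\CC^2$ with the simplest possible topology.

\begin{mainthm}\label{thm A}
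There is a pseudoconvex domain $X\subset\CC^2$, homotopy equivalent to a circle, with the following properties.
\begin{enumerate}
\item[(i)] The universal covering $\tX$ is a contractible pseudoconvex domain in $\CC^2$, and on $\tX$ every entire function is a locally uniform limit of square integrable holomorphic functions.
\item[(ii)] No finite covering of $X$ carries a non-zero $L^2$ holomorphic $2$-form.
\end{enumerate}
\end{mainthm}

By (i), the manifold $\tX$ has a Bergman metric, and its Kobayashi map $\iota_{\tX}$, the map to projective space defined by the $L^2$ holomorphic forms of top degree \cite{Kobayashi}, is an injective immersion. By (ii), all the kernels $\Bergman_{X_j}$ vanish identically. Products with a ball give such towers in every dimension $n\ge2$, and the theorem of Chen and Fu excludes $n=1$.

Theorem \ref{thm A} is the extreme case of a more precise result. When $\pi_1(X)=\ZZ$, let $X_q$ be the connected covering of degree $q$ and let $\widetilde\phi_q:\tX\to X_q$ be the projection.

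\begin{mainthm}\label{thm B}
Let $S$ be any set of primes, and let $m(q)$ be the largest divisor of $q$ with no prime factor in $S$. There is a pseudoconvex domain $X\subset\CC^2$, homotopy equivalent to a circle and satisfying {\rm (i)} of Theorem \ref{thm A}, such that $\Bergman_{X_q}=0$ whenever $m(q)=1$, and
$$
\widetilde\phi_q^*\Bergman_{X_q}-\Big(1-\frac1{m(q)}\Big)\Bergman_{\tX}\longrightarrow0\qquad(q\to\infty)
$$
locally in the $C^\infty$-topology on $\tX\times\tX$. In particular, a tower $\{X_{q_j}\}$ converging to $\tX$ is Bergman stable if and only if $m(q_j)\to\infty$.
\end{mainthm}

Taking for $S$ the set of all primes gives Theorem \ref{thm A}. For $S=\{2\}$, the towers of degrees $2^j$, $3\cdot2^j$ and $3^j$ have the same base and the same top manifold, but their kernels converge to $0$, $\frac23\Bergman_{\tX}$ and $\Bergman_{\tX}$ respectively.

Here is the idea of the construction. We work in $\CC^*\times\CC$ with coordinates $(z,w)$. The kernel of $\tX$ is the average over $\theta\in[0,1]$ of the kernels of $X$ with weight $|z|^{2\theta}$, and the kernels of the finite coverings are Riemann sums for this average. We enlarge a given compact set until all its weighted kernels are small. We then delete a curve $\{1-Z^N=0\}$, where $Z$ is a global coordinate chosen so that the curve closely surrounds the original set in measure. Finally we re-embed what remains by a H\'enon map, so that each meridian of the curve winds $q$ times around $\{z=0\}$. If $q\theta\in\ZZ$, the curve is a removable singularity and the kernel stays small. For other $\theta$ it acts as a barrier: a fractional power $(1-Z^N)^{-s}$ cuts functions off beyond it, and the original kernel is restored. Iteration gives weighted kernels that vanish at prescribed rational $\theta$ and are positive for almost every $\theta$.

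The coordinate $Z$ comes from Anders\'en--Lempert theory, used in the spirit of the push-out constructions of Fatou--Bieberbach domains \cite{DixonEsterle,Globevnik}. A different pathology of pseudoconvex domains in $\CC^2$, a Bergman space of dimension one, was recently found by Yuan \cite{Yuan}; we do not use it.

Theorem \ref{thm A} also shows that projective properties of the top manifold need not descend when the base is non-compact. Over a compact K\"ahler base, Yoo and Yum proved that $\iota_{X_j}$ is eventually an immersion if $\iota_{\tX}$ is one, and they raised the following problem.

\begin{Question}[\cite{YooYum}]
If $\iota_{\tX}$ is an embedding, must $K_{X_j}$ be very ample for all large $j$?
\end{Question}

Yeung \cite{Yeung} had obtained this conclusion when $\tX$ is a Hermitian symmetric space of non-compact type. As a complement to Theorem \ref{thm A}, we give a short argument for the general case.

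\begin{mainthm}\label{thm C}
Let $\{X_j\}$ be a tower of coverings of a compact K\"ahler manifold whose top manifold $\tX$ is an infinite covering. If $\iota_{\tX}$ is an injective holomorphic immersion, then $K_{X_j}$ is very ample for all large $j$.
\end{mainthm}

Section \ref{sec 2} collects the results that we quote and reduces the problem to weighted Bergman spaces. Section \ref{sec 3} contains the geometric lemmas, and Section \ref{sec 4} the inductive step. Theorems \ref{thm A} and \ref{thm B} are proved in Section \ref{sec 5}, and Theorem \ref{thm C} in Section \ref{sec 6}.

\section{Preliminaries}\label{sec 2}

Throughout, $W=\CC^*\times\CC$ has coordinates $(z,w)$ and Lebesgue measure $dV$. We write $\Pol=\CC[z,z^{-1},w]$ and $\gamma=\{|z|=1,\ w=0\}$. The interior of a set $L$ is denoted by $L^\circ$.

\subsection{Holomorphic convexity and automorphisms}

\begin{defn}
A compact set $L\subset W$ is {\it admissible} if it is $\OO(W)$-convex and contains $\gamma$.
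\end{defn}

We use the following standard facts about a compact $\OO(W)$-convex set $L$ (see \cite{Stout}). It has a basis of compact $\OO(W)$-convex neighborhoods. Every function holomorphic near $L$ is a uniform limit on $L$ of elements of $\Pol$ (Oka--Weil). The union of $L$ with a finite set is $\OO(W)$-convex. The complement $W\setminus L$ is connected, because $W$ has one end and the maximum principle rules out relatively compact components. Finally, suppose that $L'$ is another compact $\OO(W)$-convex set, and that $F(L)$ and $F(L')$ have disjoint polynomial hulls for some $F\in\OO(W)$. Then $L\cup L'$ is $\OO(W)$-convex (Kallin's lemma).

Varolin \cite{Varolin} proved that $W$ has the density property. The theorem of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR} therefore holds on $W$.

\begin{thm}[see {\cite[Theorem 2]{Ritter}}]\label{thm: AL}
Let $\Omega\subset W$ be open, and let $\Phi_t:\Omega\to W$, $0\le t\le1$, be a $C^1$ isotopy of injective holomorphic maps starting at the inclusion. Let $K\subset\Omega$ be a compact set such that every $\Phi_t(K)$ is $\OO(W)$-convex. Then $\Phi_1$ is a uniform limit on $K$ of holomorphic automorphisms of $W$.
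\end{thm}

We also need the generic topological triviality of algebraic maps.

\begin{thm}[{\cite[Corollaire 5.1]{Verdier}}]\label{thm: Verdier}
For every non-constant $F\in\Pol$ there is a finite set $A\subset\CC$ such that $F:W\to\CC$ is a locally trivial topological fibration over $\CC\setminus A$.
\end{thm}

\subsection{Weighted Bergman spaces}

The letter $\theta$ always denotes a number in $[0,1]$. For a measurable set $Y\subset W$, put
$$
\norm{h}_{\theta,Y}^2=\int_Y|h|^2|z|^{2\theta}\,dV.
$$
For an open set $Y$, let $A_\theta(Y)$ be the space of $h\in\OO(Y)$ for which this is finite, and let
$$
b^Y_\theta(x)=\sup\big\{|z(x)|^{2\theta}|h(x)|^2:\ h\in A_\theta(Y),\ \norm{h}_{\theta,Y}\le1\big\}.
$$
This function is continuous in $x$, is locally bounded uniformly in $\theta$, and decreases when $Y$ grows. It does not change when a closed complex curve is removed from $Y$, since such a curve is removable for $L^2$ holomorphic functions. If $Y_k$ increases to $Y$, then $b_\theta^{Y_k}\to b_\theta^Y$ locally uniformly, by the theorems of Montel and Dini.

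Let $P_R=\{1/R\le|z|\le R,\ |w|\le R\}$. The mean value inequality on a bidisc whose $w$-radius is $R/2$ gives
\begin{equation}\label{eq: big}
b_\theta^{P_R^\circ}=O(R^{-2})\qquad(R\to\infty),
\end{equation}
uniformly in $\theta$ and uniformly on compact subsets of $W$.

To a finite set $\FF\subset\Pol$ we attach the measure
$$
d\mu_\FF=(1+|z|^2)\Big(1+\sum_{h\in\FF}|h|^2\Big)dV.
$$
Then $\norm{h}^2_{\theta,Y}\le\mu_\FF(Y)$ for all $h\in\FF$, all $\theta$ and all $Y$.

\subsection{Cyclic coverings}

Let $X\subset W$ be a domain containing $\gamma$. Put
$$
\tX=\{(\zeta,w)\in\CC^2:\ (e^\zeta,w)\in X\},\qquad X_q=\tX/(\zeta\sim\zeta+2\pi iq).
$$
We write $2$-forms on these coverings as $f\,dz\wedge dw$, where $z=e^\zeta$. The norm of such a form is the $L^2$ norm of $f$ for the lift of $dV$. In this frame the Bergman kernels of $X_q$ and $\tX$ become functions $B_q$ and $B_\infty$ on $\tX\times\tX$. The next lemma is the usual Floquet decomposition.

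\begin{lem}\label{lem: Floquet}
If $\tilde x\in\tX$ lies over $x\in X$, then
\begin{equation}\label{eq: Floquet}
B_q(\tilde x,\tilde x)=\frac1q\sum_{a=0}^{q-1}b^X_{a/q}(x),\qquad
B_\infty(\tilde x,\tilde x)=\int_0^1b_\theta^X(x)\,d\theta .
\end{equation}
Suppose moreover that, for almost every $\theta$, the closure of $A_\theta(X)$ in $\OO(X)$ contains $w^n$ for all $n\ge0$. Then every holomorphic $2$-form on $\CC^2$ is a locally uniform limit on $\tX$ of $L^2$ holomorphic $2$-forms.
\end{lem}

\begin{proof}
A holomorphic function on $X_q$ has a unique expression $\sum_{a=0}^{q-1}e^{a\zeta/q}h_a$ with $h_a\in\OO(X)$, and its squared norm is $q\sum_a\norm{h_a}^2_{a/q,X}$. This gives the first formula.

By Parseval's identity, the transform
$$
f\mapsto f_\theta(z,w)=\sum_{e^\zeta=z}e^{-i\theta\,\mathrm{Im}\,\zeta}f(\zeta,w)
$$
is unitary from $L^2(\tX)$ onto $L^2([0,1]\times X)$. Take a small ball $U\Subset X$ with a branch $\zeta$ of $\log z$. The $L^2(U)$-valued function $\theta\mapsto e^{\theta\zeta}|z|^{-\theta}f_\theta$ has the functions $f(\zeta+2\pi ik,w)$, $k\in\ZZ$, as its Fourier coefficients. Hence $f$ is holomorphic if and only if $f_\theta$ lies in $H_\theta:=|z|^\theta A_\theta(X)\subset L^2(X)$ for almost every $\theta$.

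The space $H_\theta^\perp$ is the closed span of the functions $|z|^{-\theta}\partial_z\chi$ and $|z|^{-\theta}\partial_w\chi$, with $\chi$ in a fixed countable set of test functions. So the orthogonal projection $\Pi_\theta$ onto $H_\theta$ is measurable in $\theta$, and the Bergman projection $\Pi$ of $\tX$ satisfies $(\Pi f)_\theta=\Pi_\theta f_\theta$. For compactly supported $\varphi\in L^2(\tX)$ and $h\in\OO(X)$ we have
\begin{equation}\label{eq: pairing}
\int_X|z|^\theta h\,\overline{\varphi_\theta}=\int_{\tX}e^{\theta\zeta}h\,\overline\varphi .
\end{equation}
Let $\varphi$ be a bump function of integral one that is radial about $\tilde x$ in the local coordinates $(z,w)$. Then $\norm{\Pi\varphi}^2=B_\infty(\tilde x,\tilde x)$, while $\norm{\Pi_\theta\varphi_\theta}^2=b^X_\theta(x)$ by \eqref{eq: pairing}. The second formula follows.

For the last assertion, let $\varphi\in L^2(\tX)$ have compact support and satisfy $\Pi\varphi=0$. Then $\varphi_\theta\perp H_\theta$ for almost every $\theta$. By \eqref{eq: pairing} and the hypothesis, the entire function $t\mapsto\int_{\tX}e^{t\zeta}w^n\overline\varphi$ vanishes almost everywhere on $[0,1]$, and hence identically. Differentiating at $t=0$ shows that $\varphi$ annihilates all polynomials in $(\zeta,w)$, and therefore all entire functions. The Hahn--Banach theorem completes the proof.
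\end{proof}

\section{Sublevel sets and automorphisms of $\CC^*\times\CC$}\label{sec 3}

In this section we fix a finite set $\FF\subset\Pol$ and write $\mu=\mu_\FF$.

\subsection{Sublevel sets of small measure}

\begin{lem}\label{lem: polynomial}
Let $L$ be admissible and $\delta>0$. There is a non-constant $F\in\Pol$ such that $|F|<1$ on $L$,
$$
\mu(\{|F|\le1\}\setminus L)<\delta,\qquad\text{and}\qquad\mu(\{|F|\le t\})<\infty\quad\text{for all }t>0.
$$
\end{lem}

\begin{proof}
Since $L$ is $\OO(W)$-convex, there are $h_1,\dots,h_l\in\Pol$ such that $\rho=\max|h_i|$ satisfies $\rho<1$ on $L$ and $\mu(\{\rho\le1\}\setminus L)<\delta/2$. We include $z/R$, $1/(Rz)$ and $w/R$ among the $h_i$, for a large $R$. Then $\mu(\{\rho\le t\})$ grows at most polynomially in $t$. By dominated convergence,
$$
I_k:=\int_{\{\rho>1\}}\rho^{-2k}\,d\mu\longrightarrow0\qquad(k\to\infty).
$$
Fix $k$ with $I_k<\delta/4$ and $l\rho^k<1$ on $L$.

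Put $F=\sum c_ih_i^k$, where the $c_i$ are independent and uniformly distributed in the unit disc. Then $|F|<1$ on $L$. Given a point $x$, condition on all the coefficients except one for which $|h_i(x)|=\rho(x)$. This shows that $|F(x)|\le t$ has probability at most $t^2\rho(x)^{-2k}$. The expectation of $\mu(\{|F|\le t,\ \rho>1\})$ is therefore at most $t^2I_k$. So this measure is almost surely finite for all $t$, and for $t=1$ it is less than $\delta/2$ with probability at least $1/2$. Such an $F$ is non-constant because $\mu(W)=\infty$.
\end{proof}

The first application removes superfluous topology at an arbitrarily small cost in measure.

\begin{lem}\label{lem: topology}
Let $L$ be admissible and $\delta>0$. There is an admissible set $M\supset L$ with $\mu(M\setminus L)<\delta$ such that the inclusion $L\to M$ is homotopic, relative to $\gamma$, to a map into $\gamma$.
\end{lem}

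\begin{proof}
Take $F$ from Lemma \ref{lem: polynomial} and $A$ from Theorem \ref{thm: Verdier}. Let $\Sigma$ be the union of the closed unit disc and the segments $[0,a]$, $a\in A$. The preimage of a segment has measure zero, and the sublevel sets of $|F|$ have finite measure. Hence, if $V$ is the open $t$-neighborhood of $\Sigma$ with $t$ small, the set $D=F^{-1}(V)$ satisfies $\mu(D\setminus L)<\delta$.

The set $V$ is star-shaped and contains $A$, so $V\setminus A\to\CC\setminus A$ is a homotopy equivalence. By local triviality, $F^{-1}(V\setminus A)\to F^{-1}(\CC\setminus A)$ is one too. The open sets $D$ and $F^{-1}(\CC\setminus A)$ cover $W$ and meet in $F^{-1}(V\setminus A)$. It follows that $D\to W$ is a homotopy equivalence. Consequently $\gamma$ is a strong deformation retract of $D$.

Let $H\subset D$ be the compact set swept out by $L$ under such a deformation, and let $M$ be its $\OO(W)$-hull. Then $F(M)$ lies in the polynomial hull of $F(H)$, which is contained in $V$. Thus $M\subset D$.
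\end{proof}

\subsection{A coordinate adapted to a compact set}

On a given compact set, the function $F$ can be replaced by a global coordinate.

\begin{lem}\label{lem: coordinate}
Let $L$ be admissible, let $P\subset W$ be compact, and let $\delta>0$. There is $\Psi\in\Aut(W)$ whose first component has the form $Z=ze^\lambda$, with $\lambda\in\OO(W)$, and satisfies
$$
|Z|<1\ \text{ on }L,\qquad \mu\big((P\cap\{|Z|\le1\})\setminus L\big)<\delta .
$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem: polynomial} with $\delta/2$, and put $G=P\cap\{|F|>1\}$. The measure $F_*(\mu|_G)$ is absolutely continuous. So there is a finite union $T$ of disjoint closed squares in $\{t\in\CC:|t|>1\}$ with $\mu(G\setminus F^{-1}(T^\circ))<\delta/4$.

Take a fine square grid in $\CC$ and shrink its closed squares slightly, so that they become disjoint. Call a product of two such squares a cube. For a suitable choice there is a finite union $Q\subset F^{-1}(T^\circ)$ of cubes with $\mu(G\setminus Q)<\delta/2$. For $0<t\le1$, let $Q_t$ be obtained by contracting each cube of $Q$ about its center by the factor $t$. This set is a union of components of a product of two polynomially convex planar sets, so it is polynomially convex. By Kallin's lemma, applied with $F$, the set $L\cup Q_t$ is $\OO(W)$-convex.

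Fix $r>\max_L|z|$. Since $W\setminus L$ is connected, we can move the centers of the cubes into $\{|z|>r\}$ along smooth paths in $W\setminus L$, keeping them distinct. Translate small balls along these paths and keep a neighborhood of $L$ fixed. Theorem \ref{thm: AL}, applied to the union of $L$ and the centers, gives $\Psi_1\in\Aut(W)$ that is close to the identity on $L$ and sends the centers into $\{|z|>r\}$. Then $\Psi_1(Q_t)\subset\{|z|>r\}$ for some $t>0$.

A second application of Theorem \ref{thm: AL} gives $\Psi_2\in\Aut(W)$ that is close to the identity on $L$, and close on $Q$ to the contraction $Q\to Q_t$. If the approximations are good enough, the first component $Z$ of $\Psi=(z/r,w)\circ\Psi_1\circ\Psi_2$ satisfies $|Z|<1$ on $L$ and $|Z|>1$ on $Q$. Moreover $Z/z$ has winding number zero on $\gamma$, so it has a holomorphic logarithm on $W$.
\end{proof}

\subsection{Re-embedding the complement of a curve}

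The next lemma is where the second complex dimension is essential.

\begin{lem}\label{lem: Henon}
Let $\Psi\in\Aut(W)$ have first component $Z=ze^\lambda$. Let $P$ be compact and $\OO(W)$-convex, let $K\subset P\cap\{|Z|<1\}$ be compact, and let an integer $q\ge1$ and $\delta>0$ be given. The following holds for all large $N$, with $g=1-Z^N$.

For every compact set $C$ with $K\subset C\subset P\setminus\{g=0\}$, there are a compact set $C'$ with $C\subset C'\subset P$, an open neighborhood $U\subset W\setminus\{g=0\}$ of $C'$, an injective holomorphic map $E:U\to W$, and $\ell\in\OO(U)$ such that
\begin{enumerate}
\item[(a)] $E(C')$ is $\OO(W)$-convex;
\item[(b)] $z\circ E=z\,g^q\,e^{\ell}$ on $U$;
\item[(c)] $|E-\mathrm{id}|<\delta$ and $|\ell|<\delta$ on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(E_0,\ell_0)$ solves the problem for the identity automorphism and the sets $\Psi(P)$, $\Psi(K)$, $\Psi(C)$, with a tolerance that is small in terms of $\Psi$, $K$ and $\delta$. Then
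$$
E=\Psi^{-1}\circ E_0\circ\Psi,\qquad\ell=\ell_0\circ\Psi+\lambda-\lambda\circ E
$$
solve the original problem. So we may assume that $\Psi=\mathrm{id}$.

Choose $R$ with $P\subset\Delta:=\{|z|\le R,\ |w|\le R\}\subset\CC^2$, and choose $r<r'<1$ with $K\subset\{|z|<r\}$. Put $p(z)=z(1-z^N)^q$. As $N\to\infty$, $p$ tends to the identity locally uniformly on the unit disc. Hence, for large $N$, there is a function $\psi$ holomorphic near $\{|u|\le r'\}$ such that
$$
|p(z)|<r'\quad\text{and}\quad\psi(p(z))=z\qquad\text{for }|z|\le r.
$$
For large $N$ we also have $|(p(z),w/p'(z))-(z,w)|<\delta/2$ on $K$. Fix such an $N$.

Given $C$, choose $\tau>0$ with $|p|\ge2\tau$ on $C$. For $0<\eta\le\tau/(3R)$, take a polynomial $\psi_\eta$ with $|\psi_\eta-\psi|\le\eta^2$ on $\{|u|\le r'\}$, and define
$$
u=p(z)+\eta w,\qquad E(z,w)=\Big(u,\ \frac{\psi_\eta(u)-z}{\eta}\Big).
$$
This is a H\'enon map followed by a triangular map. It is therefore an automorphism of $\CC^2$, and it carries $W'=\{u\ne0\}$ onto $W$.

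Let $U=\{|\eta w|<|p(z)|\}$. None of $z$, $g$, $u$ vanishes on $U$, and (b) holds with the principal branch $\ell=\log(1+\eta w/p(z))$. As $\eta\to0$ we have, uniformly on $K$,
$$
\ell=O(\eta),\qquad E(z,w)=\big(p(z),\,w/p'(z)\big)+O(\eta).
$$
So (c) holds for small $\eta$.

Put $\Delta'=\Delta\cap\{|u|\ge\tau\}$ and $C'=P\cap\Delta'$. Since $|\eta w|\le\tau/3$ on $\Delta$, we have $C\subset C'$ and $\Delta'\subset U$. To prove (a), we must show that $C'$ is $\OO(W')$-convex. The compact analytic polyhedron $\Delta'$ is $\OO(W')$-convex, so it suffices to consider a point $x\in\Delta'\setminus C'$. Then $x\in W\setminus P$, so some $f\in\OO(W)$ satisfies $|f(x)|>\max_P|f|$. This function is holomorphic near $\Delta'$. By the Oka--Weil theorem on the Stein manifold $W'$, it is a uniform limit on $\Delta'$ of functions in $\OO(W')$. A close approximant separates $x$ from $C'$.
\end{proof}

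\section{The inductive step}\label{sec 4}

We now enlarge an admissible set so that the weighted kernels become small when $q\theta\in\ZZ$, while finitely many given functions survive for most other $\theta$.

\begin{prop}\label{prop: step}
Let $L$ be admissible and let $\FF\subset\Pol$ be finite. Let $q\ge1$ be an integer, $0<\sigma<1/2$ and $\eps>0$. There are an admissible set $M$ with $L\subset M^\circ$ and a finite set $\FF'\subset\Pol$ with the following properties.
\begin{enumerate}
\item[(a)] If $q\theta\in\ZZ$, then $b_\theta^{M^\circ}\le\eps$ on $L$.
\item[(b)] If $\dist(q\theta,\ZZ)\ge\sigma$ and $h\in\FF$, then some $h'\in\FF'$ satisfies
$$
\sup_L|h'-h|\le\eps,\qquad\norm{h'}_{\theta,M}\le\norm{h}_{\theta,L}+\eps .
$$
\item[(c)] The inclusion $L\to M$ is homotopic, relative to $\gamma$, to a map into $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to obtain (a) and (b) with $4\eps$ in place of $\eps$. Write $\mu=\mu_\FF$.

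\smallskip
{\it Step 1: the coordinate.} Choose admissible sets $K'$ and $K$ with $L\subset(K')^\circ$, $K'\subset K^\circ$ and $\mu(K\setminus L)<\eps^2$. By \eqref{eq: big}, there is $P=P_R$ with $K\subset P^\circ$ and
\begin{equation}\label{eq: small}
b_\theta^{P^\circ}<\eps\quad\text{on }K\text{ for all }\theta.
\end{equation}
Apply Lemma \ref{lem: coordinate} to $K$ and $P$. We get $\Psi$ and $Z$ such that $|Z|<1$ on $K$ and
\begin{equation}\label{eq: hug}
\mu\big((P\cap\{|Z|\le1\})\setminus L\big)<2\eps^2 .
\end{equation}

\smallskip
{\it Step 2: the barrier.} Put $g=1-Z^N$. We claim that
\begin{equation}\label{eq: cutoff}
\sup_{\sigma\le s\le1-\sigma}\int_P\Big|\,|g|^{-2s}-\mathbf 1_{\{|Z|\le1\}}\Big|\,d\mu\longrightarrow0\qquad(N\to\infty).
\end{equation}
On $\{|g|\ge1/2\}$ the integrand is at most $4$. At each point with $|Z|\neq1$ it tends to zero uniformly in $s$. Dominated convergence therefore handles this part of the integral.

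On $\{|g|<1/2\}$ the integrand is at most $|g|^{2\sigma-2}$. Since $Z$ is a component of an automorphism, $Z_*(\mu|_P)$ has a bounded density with respect to the area measure $dA$. The substitution $\xi=Z^N$ gives
$$
\int_{|1-Z^N|<1/2}|1-Z^N|^{2\sigma-2}\,dA(Z)
=\frac1N\int_{|1-\xi|<1/2}|1-\xi|^{2\sigma-2}|\xi|^{\frac2N-2}\,dA(\xi),
$$
which is $O(1/N)$. This proves \eqref{eq: cutoff}. Together with \eqref{eq: hug}, it shows that for all large $N$
\begin{equation}\label{eq: barrier}
\int_P|h|^2|z|^{2\theta}|g|^{-2s}\,dV\le\norm{h}^2_{\theta,L}+3\eps^2
\end{equation}
for all $h\in\FF$, all $\theta$ and all $s\in[\sigma,1-\sigma]$.

\smallskip
{\it Step 3: the embedding.} Denote the complex Jacobian determinant of a map $E$ by $JE$. Note that $g\to1$ uniformly on $K$ as $N\to\infty$. By the Cauchy estimates and Rouch\'e's theorem, there is $\delta>0$ such that, for all large $N$, any holomorphic pair $(E,\ell)$ satisfying Lemma \ref{lem: Henon}(c) also satisfies
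\begin{equation}\label{eq: near1}
L\subset E(K'),\qquad|JE|\ge\tfrac12\ \text{ on }K',
\end{equation}
and
\begin{equation}\label{eq: near2}
\Big|\frac{h\,g^{-n}e^{-\theta\ell}}{JE}-h\circ E\Big|\le\eps\ \text{ on }K'
\end{equation}
for all $h\in\FF$, all $\theta$ and all integers $0\le n\le q$. Fix $N$ so large that these statements, \eqref{eq: barrier} and Lemma \ref{lem: Henon} all hold.

Removing the curve $\{g=0\}$ from $P^\circ$ does not change the weighted kernels. We exhaust the complement of the curve and use \eqref{eq: small}. This gives a compact set $C\subset P^\circ\setminus\{g=0\}$ with $K\subset C^\circ$ and
\begin{equation}\label{eq: smallC}
b_{a/q}^{C^\circ}<\eps\ \text{ on }K\qquad(a=0,\dots,q).
\end{equation}
Let $C'$, $U$, $E$, $\ell$ be given by Lemma \ref{lem: Henon}, and put $M_0=E(C')$. By \eqref{eq: near1}, we have $L\subset E(C^\circ)\subset M_0^\circ$. In particular $M_0$ is admissible.

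\smallskip
{\it Step 4: transport of functions.} Given $\theta$, let $n=\lceil q\theta\rceil$ and $s=n-q\theta\in[0,1)$. For $h$ holomorphic on an open subset of $U$, define a holomorphic function $T_\theta h$ on the image of that subset by
$$
(T_\theta h)\circ E=\frac{h\,g^{-n}e^{-\theta\ell}}{JE}.
$$
Lemma \ref{lem: Henon}(b) gives the identity
\begin{equation}\label{eq: transport}
\big(|T_\theta h|^2|z|^{2\theta}\big)\circ E\cdot|JE|^2=|h|^2|z|^{2\theta}|g|^{-2s}.
\end{equation}

If $q\theta\in\ZZ$, then $s=0$, and $T_\theta$ is an isometry of $A_\theta(C^\circ)$ onto $A_\theta(E(C^\circ))$. By \eqref{eq: near1} and \eqref{eq: smallC}, for $x\in K'$ we have
$$
b^{M_0^\circ}_\theta(E(x))\le b_\theta^{E(C^\circ)}(E(x))=|JE(x)|^{-2}\,b_\theta^{C^\circ}(x)\le4\eps .
$$
Hence $b_\theta^{M_0^\circ}\le4\eps$ on $L$.

If $\dist(q\theta,\ZZ)\ge\sigma$, then $s\in[\sigma,1-\sigma]$. For $h\in\FF$, it follows from \eqref{eq: barrier}--\eqref{eq: near2} and \eqref{eq: transport} that
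$$
\sup_L|T_\theta h-h|\le\eps,\qquad\norm{T_\theta h}_{\theta,M_0}\le\norm{h}_{\theta,L}+2\eps .
$$
The functions $T_\theta h$, with $h\in\FF$ and $\theta\in[0,1]$, form a locally bounded family on the neighborhood $E(U)$ of $M_0$. By the theorems of Montel and Oka--Weil, a single finite set $\FF'\subset\Pol$ approximates all of them uniformly on $M_0$, to any prescribed accuracy. We choose $\FF'$ so that the approximants $h'$ satisfy
$$
\sup_L|h'-h|\le2\eps,\qquad\norm{h'}_{\theta,M_0}\le\norm{h}_{\theta,L}+3\eps .
$$

Finally, apply Lemma \ref{lem: topology} to $M_0$, with the measure $\mu_{\FF'}$ and with $\delta=\eps^2$. The resulting set $M$ satisfies (c). Passing from $M_0$ to $M$ does not increase the kernels, and it increases the norm of each $h'\in\FF'$ by at most $\eps$.
\end{proof}

\section{Limits of the Bergman kernels}\label{sec 5}

Fix a set $S$ of primes and put $q_k=k!/m(k!)$. All prime factors of $q_k$ lie in $S$, and every $q$ with $m(q)=1$ divides $q_k$ for large $k$. For $k\ge2$, let
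$$
\Theta_k=\{\theta\in[0,1]:\ \dist(q_l\theta,\ZZ)\ge2^{-l}\text{ for all }l\ge k\}.
$$
These sets increase with $k$, and $[0,1]\setminus\Theta_k$ has measure at most $\sum_{l\ge k}2^{1-l}=2^{2-k}$.

\subsection{The domain}

We construct admissible sets $L_k$ with $L_{k-1}\subset L_k^\circ$, and finite sets $\FF_k\subset\Pol$. Start with $L_1=\gamma$, any admissible neighborhood $L_2$ of $\gamma$, and $\FF_2=\emptyset$.

Suppose that $L_k$ and $\FF_k$ are given, with $k\ge2$. For $x\in L_k^\circ$, put
$$
\beta_k(\theta,x)=\sup\big\{|z(x)|^{2\theta}|h(x)|^2:\ h\in\Pol,\ \norm{h}_{\theta,L_k}\le1\big\}\le b_\theta^{L_k^\circ}(x).
$$
The competing functions are locally equicontinuous on $L_k^\circ$, and $\log|z|$ is bounded on $L_k$. Hence $\beta_k$ is continuous on $[0,1]\times L_k^\circ$. By compactness, we can enlarge $\FF_k$ to a finite set that contains $1,w,\dots,w^k$ and has the following property: for every $(\theta,x)\in[0,1]\times L_{k-1}$, some $h\in\FF_k$ satisfies
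\begin{equation}\label{eq: extremal}
\norm{h}_{\theta,L_k}<1,\qquad|z(x)|^\theta|h(x)|>\beta_k(\theta,x)^{1/2}-2^{-k}.
\end{equation}
Now apply Proposition \ref{prop: step} to $L_k$ and $\FF_k$, with $q=q_k$ and $\sigma=\eps=2^{-k}$. Call the resulting sets $L_{k+1}$ and $\FF_{k+1}$.

Let
$$
X=\bigcup_kL_k .
$$
This set is open. The $\OO(W)$-hull of any compact subset of $X$ lies in some $L_k$, so $X$ is holomorphically convex and hence pseudoconvex. By Proposition \ref{prop: step}(c), every compact subset of $X$ can be deformed in $X$ into $\gamma$, relative to $\gamma$. So $X$ is connected, and $\gamma\to X$ is a homotopy equivalence by Whitehead's theorem. The pseudoconvex domain $\tX\subset\CC^2$ of Section \ref{sec 2} is therefore the universal covering of $X$, and it is contractible. We write $b_\theta=b^X_\theta$.

\begin{prop}\label{prop: weights}
The domain $X$ has the following properties.
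\begin{enumerate}
\item[(a)] If $q\theta\in\ZZ$ for some $q$ with $m(q)=1$, then $b_\theta\equiv0$.
\item[(b)] If $\theta\in\bigcup_k\Theta_k$, then the closure of $A_\theta(X)$ in $\OO(X)$ contains every $w^n$.
\item[(c)] For each compact set $H\subset X$ there is a constant $c$ such that, for all large $k$ and all $x\in H$,
$$
b_\theta(x)\le\beta_k(\theta,x)\le c\quad\text{for all }\theta,\qquad
\beta_k(\theta,x)-b_\theta(x)\le c\,2^{-k}\quad\text{for }\theta\in\Theta_k .
$$
\end{enumerate}
\end{prop}

\begin{proof}
In case (a) we have $q_k\theta\in\ZZ$ for all large $k$. Hence $b_\theta\le2^{-k}$ on $L_k$, and so $b_\theta\equiv0$.

Next let $\theta\in\Theta_k$ and $h\in\FF_k$. Repeated use of Proposition \ref{prop: step}(b) gives $h_l\in\FF_l$ for $l\ge k$, with $h_k=h$ and
$$
\sup_{L_l}|h_{l+1}-h_l|\le2^{-l},\qquad\norm{h_{l+1}}_{\theta,L_{l+1}}\le\norm{h_l}_{\theta,L_l}+2^{-l}.
$$
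This sequence converges locally uniformly on $X$. By Fatou's lemma, its limit $h^*$ lies in $A_\theta(X)$, and
\begin{equation}\label{eq: limit}
\sup_{L_k}|h^*-h|\le2^{1-k},\qquad\norm{h^*}_{\theta,X}\le\norm{h}_{\theta,L_k}+2^{1-k}.
\end{equation}
Taking $h=w^n$ and letting $k\to\infty$ proves (b).

For (c), choose $k_0\ge2$ with $H\subset L_{k_0-1}$, and let $k\ge k_0$. The Oka--Weil theorem gives $b_\theta\le\beta_k(\theta,\cdot)$. Also $\beta_k\le\beta_{k_0}$, which is bounded on $[0,1]\times H$. If $\theta\in\Theta_k$, apply \eqref{eq: limit} to the function in \eqref{eq: extremal}. This gives
$$
(1+2^{1-k})\,b_\theta(x)^{1/2}\ge\beta_k(\theta,x)^{1/2}-2^{-k}-2^{1-k}|z(x)|^\theta ,
$$
and the last inequality in (c) follows.
\end{proof}

\subsection{The finite coverings}

\begin{proof}[Proof of Theorems \ref{thm A} and \ref{thm B}]
The set $\bigcup\Theta_k$ has full measure in $[0,1]$. So property (i) follows from Proposition \ref{prop: weights}(b) and Lemma \ref{lem: Floquet}. If $m(q)=1$, then $B_q=0$ by Proposition \ref{prop: weights}(a) and \eqref{eq: Floquet}. When $S$ contains all primes, this proves Theorem \ref{thm A}.

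It remains to prove the limit formula. Write $q=q'm$ with $m=m(q)$, and consider the fractions $a/q$ with $0\le a<q$. Those with $m\mid a$ are the multiples of $1/q'$, and for them $b_{a/q}\equiv0$. If $m\nmid a$, then $q_la/q\notin\ZZ$ for every $l$, because $m$ is coprime to $q_l$.

For fixed $l$, the numbers $q_la/q$ are equidistributed in a finite subgroup of $\mathbb R/\ZZ$. Hence the proportion of $a$ with $0<\dist(q_la/q,\ZZ)<2^{-l}$ is at most $2^{1-l}$. Summing over $l\ge k$, we obtain
\begin{equation}\label{eq: count}
\#\{0\le a<q:\ m\nmid a,\ a/q\notin\Theta_k\}\le2^{2-k}q\qquad\text{for every }q .
\end{equation}

Fix a compact set $H\subset X$ and a large $k$. For $x\in H$, put
$$
I(x)=\int_0^1\beta_k(\theta,x)\,d\theta,\qquad R_n(x)=\frac1n\sum_{a=0}^{n-1}\beta_k(a/n,x).
$$
By \eqref{eq: Floquet}, \eqref{eq: count} and Proposition \ref{prop: weights}(c), for $\tilde x$ over $x$ we have
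$$
|B_\infty(\tilde x,\tilde x)-I(x)|\le5c\,2^{-k},\qquad
\Big|B_q(\tilde x,\tilde x)-R_q(x)+\frac1mR_{q'}(x)\Big|\le5c\,2^{-k}.
$$
Since $\beta_k$ is continuous, $R_n\to I$ uniformly on $H$. As $q\to\infty$ we have $\max(q',m)\to\infty$, so both $R_q-I$ and $(R_{q'}-I)/m$ tend to zero uniformly on $H$. We let first $q$ and then $k$ tend to infinity. It follows that
$$
D_q:=B_q-\Big(1-\frac1{m(q)}\Big)B_\infty
$$
tends to zero on the diagonal of $\tX\times\tX$.

The functions $D_q$ are holomorphic in the first variable and anti-holomorphic in the second. They are locally uniformly bounded, by \eqref{eq: Floquet} and the Cauchy--Schwarz inequality. Every subsequential limit vanishes on the diagonal, and hence everywhere. Therefore $D_q\to0$ locally in the $C^\infty$-topology. Since $B_\infty\not\equiv0$, the criterion for Bergman stability follows.
\end{proof}

\section{Embedding into a projective space}\label{sec 6}

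We now turn to a compact K\"ahler base $X$ of dimension $n$, with a tower $\{X_j\}$ and projections $\widetilde\phi_j:\tX\to X_j$. We use two results of Yoo and Yum \cite[Section 5 and Corollary 3]{YooYum}. First, $\widetilde\phi_j^*\Bergman_{X_j}\to\Bergman_{\tX}$ locally in the $C^\infty$-topology on $\tX\times\tX$. Second, if $\iota_{\tX}$ is an immersion, then so is $\iota_{X_j}$ for large $j$. What these results leave open is the separation of points that are far apart in $X_j$. For this we show that the kernels lose no $L^2$ mass at infinity.

\begin{proof}[Proof of Theorem \ref{thm C}]
Lift a K\"ahler metric from $X$ to all coverings, and normalize the pointwise norm of $n$-forms so that $\norm{s}^2=\int|s|^2$. Let $\kappa_j(x,y)$ and $\kappa(x,y)$ be the pointwise norms of $\Bergman_{X_j}$ and $\Bergman_{\tX}$. The reproducing property gives
\begin{equation}\label{eq: mass}
\int_{X_j}\kappa_j(x,\cdot)^2=\kappa_j(x,x),\qquad\int_{\tX}\kappa(x,\cdot)^2=\kappa(x,x).
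\end{equation}
The diagonal values descend to the compact manifold $X$, where they converge uniformly to a positive function. So $\kappa_j(x,x)\ge c>0$ on $X_j$ for large $j$.

Since $\iota_{X_j}$ is eventually an immersion, we only need to prove that it is eventually injective. Suppose that, along a subsequence, there are points $x_j\ne y_j$ in $X_j$ with the same image. Then equality holds in the Cauchy--Schwarz inequality:
\begin{equation}\label{eq: CS}
\kappa_j(x_j,y_j)^2=\kappa_j(x_j,x_j)\,\kappa_j(y_j,y_j)\ge c^2 .
\end{equation}
After applying deck transformations and passing to a subsequence, we may assume that the $x_j$ have lifts $\tilde x_j$ converging to some $x\in\tX$. Choose lifts $\tilde y_j$ of $y_j$ with $\dist(\tilde x_j,\tilde y_j)=\dist(x_j,y_j)$.

We claim that these distances are bounded. Let $D_R\subset\tX$ be the ball of radius $R$ about $x$. For large $j$, the map $\widetilde\phi_j$ is injective on $D_R$. By \eqref{eq: mass} and local convergence,
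$$
\int_{X_j\setminus\widetilde\phi_j(D_R)}\kappa_j(x_j,\cdot)^2\longrightarrow
\int_{\tX\setminus D_R}\kappa(x,\cdot)^2=:e(R),
$$
and $e(R)\to0$ as $R\to\infty$. By the mean value inequality, $\kappa_j(x_j,y_j)^2$ is at most $c'$ times the integral of $\kappa_j(x_j,\cdot)^2$ over the unit ball about $y_j$, where $c'$ depends only on $X$. If the distances were unbounded, \eqref{eq: CS} would give $c^2\le c'e(R)$ for every $R$, which is impossible. This proves the claim.

We may thus assume that $\tilde y_j\to y\in\tX$. Passing to the limit in \eqref{eq: CS} gives $\iota_{\tX}(x)=\iota_{\tX}(y)$, so $y=x$.

The forms $\Bergman_{\tX}(\cdot,a)$, $a\in\tX$, taken in a frame at $a$, span a dense subspace of the Bergman space. Since $\iota_{\tX}$ is an immersion at $x$, there are points $a_0,\dots,a_n$ such that the quotients $\Bergman_{\tX}(\cdot,a_i)/\Bergman_{\tX}(\cdot,a_0)$, $1\le i\le n$, are holomorphic coordinates near $x$. The corresponding quotients for $\widetilde\phi_j^*\Bergman_{X_j}$ converge to them in $C^1$. For large $j$ they therefore separate the points of a fixed neighborhood of $x$. But they take the same values at the distinct points $\tilde x_j$ and $\tilde y_j$, which both tend to $x$. This is a contradiction.
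\end{proof}

Our methods do not decide two remaining cases of Bergman stability. The first is that of bounded pseudoconvex domains that are not hyperconvex; the estimate \eqref{eq: big} relies on arbitrarily long discs, which a bounded domain does not contain. The second is that of compact non-K\"ahler manifolds, where neither the Hodge theory used in \cite{YooYum} nor the infinite iteration of Section \ref{sec 5} is available.

\end{document}
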